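\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\RS}{\mu_{\mathrm{RS}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Index bounds for convex contact forms on lens spaces]{A short proof of the index bounds\\ for convex contact forms on lens spaces}
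\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 53D12, 37J46, 37J25}
\keywords{Closed Reeb orbits, Conley--Zehnder index, convexity, lens spaces, linear stability}

\begin{abstract}
Abreu and Macarini bounded from below the Conley--Zehnder index of a non-contractible closed Reeb orbit of a convex contact form on a lens space, and showed that orbits of low index are non-hyperbolic or elliptic. We give a short proof of their theorem that uses neither Bott's function nor splitting numbers. The excess of the index over its lower bound counts the eigenvalues larger than one of a compact operator, and the quadratic form of this operator can be computed explicitly on the stable subspace of the orbit. The resulting inequality contains both stability assertions and shows that neither needs strict convexity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

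\subsection{Introduction}

Convexity of a hypersurface in $\R^{2n+2}$ restricts the indices of its closed characteristics. The basic example is the bound $\mu\geq n+2$ for positively curved hypersurfaces, which led Hofer, Wysocki and Zehnder \cite{HWZ} to the notion of dynamical convexity. When the hypersurface is symmetric, convexity also affects stability. Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} found an elliptic closed characteristic on every strictly convex hypersurface invariant under the antipodal map. Other cyclic symmetries were treated by Arnaud \cite{Ar} and by Liu, Wang and Zhang \cite{LWZ}.

Abreu and Macarini \cite{AM} then proved a result that applies to every non-contractible closed orbit on the quotient lens space. It gives a sharp lower bound for the index, a threshold below which the orbit cannot be hyperbolic, and a criterion for ellipticity; see Theorem \ref{thm:AM} below. Their proof passes to Bott's function of the orbit, an integer-valued function on the unit circle. By a comparison theorem of Ginzburg and Macarini \cite{GM}, this function dominates that of a model path. There are two models, one for the convex and one for the strictly convex case, and their Bott functions are computed from Long's list of splitting numbers \cite{Lon}. A further argument with splitting numbers gives ellipticity. We know of no other proof of the theorem.

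In this note all of these steps are replaced by one integration by parts and a dimension count (Proposition \ref{prop:stable}). Besides the definitions, we use only the basic properties of the Robbin--Salamon index, the spectral theorem for compact self-adjoint operators and the chain complex of an ellipsoid. No result of \cite{AM} is assumed. In particular, the formulas for the fractional index and for the lowest degree of the equivariant symplectic homology are proved again.

Several ingredients are classical. Counting the index of a convex system by conjugate points and by the eigenvalues of a compact operator is the basis of Ekeland's theory \cite[Section I.4]{Eke}, which rests on Clarke's dual action. For twisted boundary conditions and positive definite Hessians this was carried out in \cite[Sections 2 and 3]{LWZ}, the closest work to ours apart from \cite{AM}; there it is combined with twisted splitting numbers. We use the Birman--Schwinger form of the operator, which makes sense for semidefinite Hessians. Studying stability by multiplying the Hamiltonian by a parameter goes back to Krein \cite{Kr}; see also \cite{HOW}. The idea of relating the index to the Poincar\'e map by evaluating an index form on Jacobi fields comes from the theory of closed geodesics, notably from Ballmann, Thorbergsson and Ziller \cite{BTZ}; see \cite{PW} for a recent use in reversible systems. What we add is the identity \eqref{eq:key} on the stable subspace and the way it produces the thresholds of \cite{AM}.

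\subsection{Main results}

Let $n\geq 1$ and $p\geq 2$, and let $\ell_0,\dots,\ell_n$ be integers coprime to $p$. The unitary map
\[
\psi(z_0,\dots,z_n)=\big(e^{2\pi\sqrt{-1}\ell_0/p}z_0,\dots,e^{2\pi\sqrt{-1}\ell_n/p}z_n\big)
\]
generates a free $\Z_p$-action on $S^{2n+1}\subset\C^{n+1}$. The quotient is a lens space $L$, and the standard contact structure descends to a contact structure $\xi$ on $L$. A contact form $\alpha$ for $\xi$ corresponds to a $\psi$-invariant starshaped hypersurface $\Sigma$, in such a way that $(L,\alpha)$ is the quotient of $\Sigma$ equipped with the Liouville form. One calls $\alpha$ \emph{(strictly) convex} if $\Sigma$ bounds a (strictly) convex domain.

Fix a non-trivial class $a\in\pi_1(L)$. Its deck transformation $U$ is a power of $\psi$, and it multiplies $z_j$ by $e^{2\pi\sqrt{-1}\ell^a_j/p}$ for a unique integer $\ell^a_j\in(-p/2,p/2]$. These \emph{homotopy weights} are non-zero because the action is free. Let $\HC^a_*(L)$ be the positive equivariant symplectic homology in the class $a$, with its fractional grading (see Section \ref{sec:index}). Following \cite{AM}, set
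\begin{align*}
k_a&=\min\{k\in\Q;\ \HC^a_k(L)\neq 0\},\\
h_a&=k_a-1+\max_{0<b\leq p/2}\Big(\#\{j;\ 0<\ell^a_j\leq b,\ \ell^a_j\neq \tfrac p2\}-\#\{j;\ -b\leq\ell^a_j<0\text{ or }\ell^a_j=b=\tfrac p2\}\Big),\\
\tilde h_a&=k_a-1+\max_{0<b\leq p/2}\Big(\#\{j;\ 0<\ell^a_j\leq b\}-\#\{j;\ -b<\ell^a_j<0\}\Big).
\end{align*}
In \cite{AM} the two maxima are written as maxima of partial sums, indexed by the values $|\ell^a_j|$ in increasing order, with the empty sum allowed for $h_a$. This gives the same numbers: the first bracket changes only when $b$ reaches some $|\ell^a_j|$, and the second attains its maximum at some $b=|\ell^a_j|$. Comparing the brackets for each $b$ shows that $h_a\leq\tilde h_a$.

A closed orbit is \emph{hyperbolic} if its linearized Poincar\'e map has no eigenvalue on the unit circle, and \emph{elliptic} if all the eigenvalues lie there. The following is the main theorem of \cite{AM}.

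\begin{theorem}[{\cite[Theorem 1.4]{AM}}]
\label{thm:AM}
Suppose that $\alpha$ is convex (resp.\ strictly convex), and let $\ga$ be a closed Reeb orbit in a non-trivial class $a$.
\begin{enumerate}
\item The index satisfies $\mu(\ga)\geq k_a$.
\item If $\mu(\ga)<h_a$ (resp.\ $\mu(\ga)<\tilde h_a$), then $\ga$ is not hyperbolic.
\item If $\mu(\ga)=k_a$ and $0<\ell^a_j<p/2$ (resp.\ $\ell^a_j>0$) for all $j$, then $\ga$ is elliptic.
\end{enumerate}
\end{theorem}

We prove it in a slightly stronger form. Let $r(\ga)$ be the number of eigenvalues of the linearized Poincar\'e map in the open unit disc, counted with algebraic multiplicity. Since this map is symplectic, $\ga$ is hyperbolic exactly when $r(\ga)=n$ and elliptic exactly when $r(\ga)=0$.

\begin{theorem}
\label{thm:main}
Suppose that $\alpha$ is convex, and let $\ga$ be a closed Reeb orbit in a non-trivial class $a$. Then
\[
\mu(\ga)\geq k_a\qquad\text{and}\qquad\mu(\ga)\geq\tilde h_a-n+r(\ga).
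\]
\end{theorem}

Theorem \ref{thm:AM} follows at once. Assertion (1) is the first inequality. If $\ga$ is hyperbolic, the second inequality reads $\mu(\ga)\geq\tilde h_a\geq h_a$, which gives (2). If all the homotopy weights are positive, then $\tilde h_a=k_a+n$ (take $b=p/2$). The second inequality then reads $\mu(\ga)\geq k_a+r(\ga)$, which gives (3).

\begin{remark}
Thus the conclusions that Theorem \ref{thm:AM} states for strictly convex forms hold for all convex forms. The orbit may be degenerate and need not be simple.
\end{remark}

\begin{example}
For the non-trivial class of $\R P^{2n+1}$ we have $k_a=1$ (Proposition \ref{prop:k_a}), $h_a=0$ and $\tilde h_a=n+1$. Hence every non-contractible closed orbit of a convex form satisfies $\mu(\ga)\geq 1+r(\ga)$.
\end{example}

\subsection{Organization of the paper}

Section \ref{sec:index} recalls the definitions and expresses $\mu(\ga)-k_a$ as a number of conjugate points. Section \ref{sec:proof} compares this number with $r(\ga)$ and proves Theorem \ref{thm:main}.

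\subsection{Conventions}

We identify $\C^{n+1}$ with $\R^{2n+2}$ and write $J$ for multiplication by $\sqrt{-1}$. The symplectic form is $\om(u,v)=\la Ju,v\ra$, the Liouville form at $z$ is $\frac12\om(z,\cdot)$, and $X_H=J\nabla H$. As in \cite{AM}, $\mu$ is the lower semicontinuous extension of the Conley--Zehnder index, normalized so that a small counterclockwise rotation of $\R^2$ has index $1$. The constant path at the identity of $\R^2$ then has index $-1$.

\section{Index theory and equivariant symplectic homology}
\label{sec:index}

\subsection{The Robbin--Salamon index}

The index $\RS$ of \cite{RS} is defined for every path $\Ga$ of symplectic matrices parametrized by $[0,1]$. We need the following standard properties; see also \cite[Section 2.4]{Sal}.

\begin{itemize}
\item[(a)] It is invariant under homotopies with fixed endpoints, is additive under concatenation and direct sum, and vanishes on constant paths.

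\item[(b)] Let $\Ga$ be smooth. A \emph{crossing} is a parameter $s$ with $\ker(\Ga(s)-I)\neq0$, and its \emph{crossing form} is $v\mapsto\om(v,\Ga'(s)v)$ on this kernel. If all crossing forms are non-degenerate, then there are finitely many crossings and $\RS(\Ga)$ is the sum of the signatures of these forms, where $s=0$ and $s=1$ have weight $1/2$.

\item[(c)] If $\Ga(0)=I$, then $\mu(\Ga)=\RS(\Ga)-\frac12\dim\ker(\Ga(1)-I)$.

\item[(d)] If $\Ga(0)=I$ and $g$ is a loop of unitary matrices based at $I$, then $\mu(g\Ga)=\mu(\Ga)+2\deg\det_\C g$.
\end{itemize}

For a non-degenerate endpoint, (c) is the usual relation between the two indices. The general case follows from the localization property \cite[Theorem 2.3]{RS}. Indeed, moving the endpoint slightly changes $\RS$ by $\frac12(\sign Y'-\sign Y)$, where $Y$ is a symmetric matrix of nullity $\dim\ker(\Ga(1)-I)$ and $Y'$ ranges over the nearby symmetric matrices. For invertible $Y'$ the least possible change is $-\frac12\dim\ker Y$.

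\subsection{Grading}

Let $V$ be a symplectic vector bundle over $L$. Since $H^2(L;\Z)$ is finite, $(\det_\C V)^{\otimes N}$ has a nowhere vanishing section $\mathfrak s$ for some $N\geq1$. For a symplectic frame $\tau$ of $V$ along a loop, let $\wind(\tau)$ be $1/N$ times the degree of $(\det_\C\tau)^{\otimes N}$ relative to $\mathfrak s$. This number does not depend on the compatible complex structure. It does not depend on $N$ or $\mathfrak s$ either, because every map $L\to\C^*$ is null-homotopic.

Take $V=\xi$, let $\tau$ be a frame along a closed orbit $\ga$, and let $\Ga_\tau$ be the linearized flow written in this frame. The index of $\ga$ is
\begin{equation}
\label{eq:grading}
\mu(\ga)=\mu(\Ga_\tau)+2\wind(\tau).
\end{equation}
By (d), the right-hand side is independent of $\tau$. This is the grading of \cite[Section 2.3]{AM} and \cite{McL}. There one computes the index of $N$ copies of the linearized flow in a frame of $\xi^{\oplus N}$ with determinant $\mathfrak s$, and divides by $N$. Comparing that frame with $\tau^{\oplus N}$ by means of (d) gives \eqref{eq:grading}.

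\subsection{Equivariant symplectic homology}
\label{sec:ESH}

Homology enters only through the definition of $k_a$, and the following description suffices; see \cite[Section 4.1.2]{BO} and \cite[Proposition 3.3]{GG}. Take a non-degenerate contact form on $L$ whose contractible closed orbits have index greater than $3-n$. Then $\HC^a_*(L)$ is the homology of a complex over $\Q$, graded by $\mu$, with differential of degree $-1$ and with one generator for each good closed orbit in the class $a$. An orbit is good unless it is an even iterate of an orbit whose linearized Poincar\'e map has an odd number of eigenvalues in $(-1,0)$.

\subsection{Index computations}
\label{sec:computations}

Let $\theta_j\in(0,2\pi)$ be congruent to $2\pi\ell^a_j/p$ modulo $2\pi$, and let $\Theta$ be the symmetric matrix that multiplies $z_j$ by $\theta_j$. Then $\Theta$ commutes with $J$, we have $U=e^{J\Theta}$, and $U-I$ is invertible.

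Let $\alpha$ be convex. Write $\Sigma=H^{-1}(1)$ with $H$ positively homogeneous of degree two. Then $H$ is convex and $\psi$-invariant, and $X_H$ restricts to the Reeb field on $\Sigma$. A closed orbit $\ga$ of period $T$ in the class $a$ lifts to a trajectory $z(t)$ of $X_H$ with $z(T)=Uz(0)$. Put
\[
S(t)=T\Hess H(z(tT))\geq0,\qquad t\in[0,1].
\]
For $s\geq0$ define $\Phi_s$ and $M_s$ by
\[
\dot\Phi_s(t)=sJS(t)\Phi_s(t),\qquad\Phi_s(0)=I,\qquad M_s=U^{-1}\Phi_s(1).
\]
Thus $\Phi_1(t)$ is the linearized flow of $H$ at time $tT$. Write $M=M_1$ and
\[
d(\ga)=\sum_{0<s<1}\dim\ker(M_s-I).
\]

\begin{proposition}
\label{prop:index}
The matrix $M$ is conjugate to the direct sum of the linearized Poincar\'e map of $\ga$ and the identity of $\R^2$. The number $d(\ga)$ is finite, and
\[
\mu(\ga)=\frac1\pi\sum_j\theta_j-n+d(\ga).
\]
\end{proposition}

\begin{proof}
The bundle $V=(\Sigma\times\C^{n+1})/\Z_p$ over $L$ is the symplectic direct sum of $\xi$ and the trivial plane bundle framed by the vector fields $z$ and $\frac12X_H(z)$. The linearized flow preserves both fields, since $H$ is homogeneous and autonomous. So the right-hand side of \eqref{eq:grading}, formed with $V$ in place of $\xi$, equals $\mu(\ga)-1$ for every frame of $V$ along $\ga$.

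Take the frame $e^{tJ\Theta}$, $t\in[0,1]$, which closes up in $V$. In this frame the linearized flow is $\Ga(t)=e^{-tJ\Theta}\Phi_1(t)$. Its endpoint is $M$, which proves the first claim. The section $(e_0\wedge\dots\wedge e_n)^{\otimes p}$ given by the standard basis of $\C^{n+1}$ is $\psi$-invariant, and it shows that the frame has winding number $\sum_j\theta_j/2\pi$. Hence
\begin{equation}
\label{eq:frame}
\mu(\ga)-1=\mu(\Ga)+\frac1\pi\sum_j\theta_j.
\end{equation}

The map $(s,t)\mapsto e^{-tJ\Theta}\Phi_s(t)$ on the unit square equals $I$ for $t=0$. Therefore $\Ga$ is homotopic with fixed endpoints to the path $t\mapsto e^{-tJ\Theta}$ followed by the path $s\mapsto M_s$. The only crossing of the first path is $t=0$, with negative definite form, so this path contributes $-(n+1)$ to $\RS(\Ga)$.

For the second path, let $M_sv=v$ and $u(t)=\Phi_s(t)v$. Differentiating $\dot u=sJSu$ in $s$, with $v$ fixed, we get $\frac{d}{dt}\om(u,\partial_su)=\la Su,u\ra$. So the crossing form is
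\[
\om(v,\partial_sM_sv)=\om(u(1),\partial_su(1))=\int_0^1\la Su,u\ra\,dt\geq0.
\]
If it vanishes at $v$, then $Su=0$ and $u$ is constant, so $v=M_sv=U^{-1}v$ and $v=0$. All crossing forms are thus positive definite, and $s=0$ is not a crossing. By (b), $d(\ga)$ is finite and the second path contributes $d(\ga)+\frac12\dim\ker(M-I)$. By (c), $\mu(\Ga)=d(\ga)-(n+1)$. Substitute this in \eqref{eq:frame}.
\end{proof}

\begin{proposition}
\label{prop:k_a}
We have $k_a=\frac1\pi\sum_j\theta_j-n$. Consequently $\mu(\ga)=k_a+d(\ga)$.
\end{proposition}

\begin{proof}
Consider the ellipsoid given by $H=\sum_j\pi|z_j|^2/\rho_j$, where the $\rho_j>0$ have pairwise irrational ratios. The closed orbits on $L$ lie over the coordinate circles, and their linearized Poincar\'e maps are sums of irrational rotations. So they are non-degenerate and good. As on every ellipsoid, the contractible ones have index at least $n+2$. Hence Section \ref{sec:ESH} applies.

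For an orbit $\ga$ of period $T$ in the class $a$, the map $\Phi_s(1)$ is the time-$sT$ flow of $H$, which is complex linear. So $d(\ga)$ is even, and by Proposition \ref{prop:index} the differential vanishes. Moreover, a non-zero fixed vector of $M_s$, rescaled to lie on $\Sigma$, gives a closed orbit of period $sT$ in the class $a$. Hence $d(\ga)=0$ for an orbit of least period in this class. The least degree of a generator is therefore $\frac1\pi\sum_j\theta_j-n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Idea of the proof}

The inequality $\mu(\ga)\geq k_a$ is contained in Proposition \ref{prop:k_a}. For the other one we view $d(\ga)$ as the number of eigenvalues larger than $1$ of a compact operator $B$, and we test $B-I$ on solutions of the linearized equation. Such a solution satisfies the boundary condition $u(1)=Uu(0)$ once a suitable constant is added to it, so the quadratic form of $B-I$ reduces to a boundary term.

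The stable subspace of $M$ is isotropic, and this has two effects. First, on that subspace the boundary term is given by the matrix
\[
C=\cot(\Theta/2),
\]
which depends only on the class $a$. Second, we may add any multiple of the symplectic form to it. The choice of the best multiple is the maximum in the definition of $\tilde h_a$.

\subsection{Proof of the theorem}

We keep the notation of Section \ref{sec:computations}. For $c\in\R$ let
\[
m(c)=\#\{j;\ \cot(\theta_j/2)<c\}+\#\{j;\ \cot(\theta_j/2)<-c\}.
\]

\begin{proposition}
\label{prop:stable}
For every $c\in\R$ we have $r(\ga)\leq d(\ga)+m(c)$.
\end{proposition}

\begin{proof}
We work in $\R^{2n+2}\otimes\C$. The new imaginary unit, not to be confused with $J$, is denoted by $i$, and $\la\cdot,\cdot\ra$ is extended to a Hermitian product. The matrix $K=C+icJ$ is Hermitian with eigenvalues $\cot(\theta_j/2)\pm c$, so it has exactly $m(c)$ negative eigenvalues.

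\smallskip
\noindent\emph{The operator.} Let $A=-J\,d/dt$, defined on the $W^{1,2}$ functions on $[0,1]$ with $u(1)=Uu(0)$. It is symmetric because $U$ is symplectic. Since $U-I$ is invertible, $A$ maps its domain bijectively onto $L^2$ and has compact inverse. Hence
\[
B=S^{1/2}A^{-1}S^{1/2}
\]
is a compact self-adjoint operator on $L^2$. For $s>0$, taking initial values identifies $\ker(A-sS)$ with $\ker(M_s-I)$. The map $u\mapsto S^{1/2}u$ is an isomorphism from $\ker(A-sS)$ onto $\ker(B-s^{-1}I)$, with inverse $f\mapsto sA^{-1}S^{1/2}f$. So $B$ has exactly $d(\ga)$ eigenvalues larger than $1$, counted with multiplicity.

\smallskip
\noindent\emph{The identity.} Let $E$ be the sum of the generalized eigenspaces of $M$ for the eigenvalues in the open unit disc. By Proposition \ref{prop:index}, $\dim E=r(\ga)$. For $v,v'\in E$ we have
\begin{equation}
\label{eq:isotropic}
\la Jv,v'\ra=\lim_{k\to\infty}\la JM^kv,M^kv'\ra=0.
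\end{equation}
To $v\in E$ we associate, linearly, the two functions and the two vectors
\[
u(t)=\Phi_1(t)v,\qquad f=S^{1/2}u,\qquad x=(M-I)v\in E,\qquad w=(I-U^{-1})^{-1}x.
\]
The formula $(1-e^{-\sqrt{-1}\theta})^{-1}=\frac12\big(1-\sqrt{-1}\cot(\theta/2)\big)$ shows that
\begin{equation}
\label{eq:w}
w=\tfrac12(x-JCx).
\end{equation}
Since $Ux=Uw-w$, we have $u(1)+w=U(v+x)+w=U(v+w)$. Thus $u+w$ lies in the domain of $A$, and $A(u+w)=-J\dot u=Su$. It follows that
\begin{equation}
\label{eq:Bf}
Bf-f=S^{1/2}w.
\end{equation}
Taking the $L^2$ product with $f$, we obtain
\[
\la Bf-f,f\ra=\int_0^1\la w,-J\dot u\ra\,dt=\la Jw,u(1)-u(0)\ra=\la Jw,(U-I)(v+w)\ra=-\la Jx,v+w\ra.
\]
By \eqref{eq:isotropic}, $\la Jx,v\ra=\la Jx,x\ra=0$. Together with \eqref{eq:w}, this yields
\begin{equation}
\label{eq:key}
\la Bf-f,f\ra=\tfrac12\la Cx,x\ra=\tfrac12\la Kx,x\ra.
\end{equation}

\smallskip
\noindent\emph{The count.} Impose the following $d(\ga)+m(c)$ linear conditions on $v\in E$:
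\begin{itemize}
\item $f$ is orthogonal to the eigenfunctions of $B$ with eigenvalue larger than $1$;
\item $x$ is orthogonal to the eigenvectors of $K$ with negative eigenvalue.
\end{itemize}
It suffices to show that they force $v=0$.

Under these conditions the left-hand side of \eqref{eq:key} is $\leq0$ and the right-hand side is $\geq0$. So both vanish, and the spectral theorem gives $Bf=f$ and $Kx=0$. By \eqref{eq:Bf}, the first equation implies $Sw=0$. Then $w$ is a constant solution of the linearized equation, so $Mw=U^{-1}w=w-x$. By \eqref{eq:w}, the second equation implies $w=\frac12(1-ic)x$. Therefore $w$ lies in $E$, and $Mw$ is a multiple of $w$ of the same length. As $M|_E$ has no eigenvalue of modulus one, $w=0$. Hence $(M-I)v=x=0$, and $v=0$ for the same reason.
\end{proof}

It remains to choose $c$. Let $0<b\leq p/2$ and $c=\cot(\pi b/p)\geq0$, and note that $\cot(\theta_j/2)=\cot(\pi\ell^a_j/p)$. A positive weight $\ell^a_j$ contributes $0$ to $m(c)$ if $\ell^a_j\leq b$, and $1$ otherwise. A negative weight contributes $2$ if $\ell^a_j>-b$, and $1$ otherwise. So
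\[
m(c)=n+1-\Big(\#\{j;\ 0<\ell^a_j\leq b\}-\#\{j;\ -b<\ell^a_j<0\}\Big).
\]
If $b$ realizes the maximum in the definition of $\tilde h_a$, this equals $n+k_a-\tilde h_a$. Propositions \ref{prop:k_a} and \ref{prop:stable} now give
\[
r(\ga)\leq\big(\mu(\ga)-k_a\big)+\big(n+k_a-\tilde h_a\big)=\mu(\ga)+n-\tilde h_a.
\]
This is the second inequality of Theorem \ref{thm:main}. The first holds because $\mu(\ga)-k_a=d(\ga)\geq0$. \qed

\end{document}
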